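\documentclass[11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{coro}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\syl}{syl}
\DeclareMathOperator{\bp}{Bas}
\DeclareMathOperator{\dimH}{dim_H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LD}{\langle}
\newcommand{\RD}{\rangle}

\title{Short proofs for the Basilica operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Basilica operation of Petschick and Rajeev turns a group $G$ of automorphisms of a rooted tree into a sequence of groups $\bp_s(G)$. We give short, self-contained proofs of their theorems on the properties that $\bp_s(G)$ inherits from $G$, on its layer stabilisers and Hausdorff dimension, and on the $p$-congruence subgroup property of the generalised Basilica groups $\bp_s(\mathcal O_p^d)$. The last of these is read off from the layer stabilisers, with no use of presentations or commutator calculus. The argument also covers the case $s=2$, which their theorem excludes.
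\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent The Basilica group of Grigorchuk and \.Zuk \cite{GZ02} is one of the basic examples of a weakly branch group. Its automaton arises from that of the dyadic odometer by inserting a waiting state. Petschick and Rajeev \cite{PR} made this into an operation. For any group $G$ of automorphisms of the $m$-regular rooted tree $T$ they define $s$ delayed copies $\beta_0(G),\dots,\beta_{s-1}(G)$ of $G$, which together generate the \emph{$s$-th Basilica group} $\bp_s(G)$.

The principal results of \cite{PR} concern inherited properties, layer stabilisers with their application to Hausdorff dimension, and congruence subgroups. We give simpler proofs of all three, without using any result of \cite{PR}. The terminology is explained in Section~\ref{sec:prelim}. We begin with \cite[Theorem 1.1]{PR}.

\begin{theorem}\label{thm:inherit}
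Let $G\le\Aut(T)$ and $s\ge1$. Each of the following properties passes from $G$ to $\bp_s(G)$:
\begin{enumerate}[\rm(1)]
\item being spherically transitive,
\item being self-similar,
\item being fractal, and likewise being strongly fractal,
\item being contracting,
\item being weakly branch,
\item being generated by finite-state bounded automorphisms.
\end{enumerate}
\end{theorem}

The difficulty lies in (4), and for the other parts our verifications are essentially those of \cite{PR}. There, (4) is obtained by an induction, with case distinctions, on subwords of three syllables. We instead choose a shortest section along a ray and read off its form.

The next theorem involves the \emph{splitting kernel} $K_{s-1}$. It consists of those $g\in G$ for which $\beta_{s-1}(g)$ lies in the normal closure of $\beta_0(G),\dots,\beta_{s-2}(G)$ in $\bp_s(G)$. Writing $\psi$ for the first layer section decomposition, we consider the hypothesis
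\begin{equation}\label{eq:hyp}\tag{$\ast$}
G\text{ is very strongly fractal and }K_{s-1}\times\dots\times K_{s-1}\le\psi(\St_G(1)).
\end{equation}
Its second half holds if $G$ is weakly regular branch over $K_{s-1}$, and also if $K_{s-1}=1$. Hence the following contains \cite[Theorem 1.4]{PR}.

\begin{theorem}\label{thm:stab}
Let $s\ge2$, let $G$ satisfy \eqref{eq:hyp} and put $B=\bp_s(G)$. If $n=sq+r$ with $q\ge0$ and $0\le r<s$, then
\[
\St_B(n)=\LD\beta_i(\St_G(q+1)),\ \beta_j(\St_G(q))\mid 0\le i<r\le j<s\RD^B .
\]
\end{theorem}

As in \cite{PR} we use induction on $n$. The inductive step now rests on one lemma, which clears the sections of an element one after another.

Let $\Gamma$ be the group of automorphisms all of whose labels are powers of a fixed $m$-cycle. The \emph{series of obstructions} of a group $G\le\Gamma$, introduced in \cite{PR}, and its generating function are
\begin{align*}
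o_G(n)&=m\log_m[\St_G(n-1):\St_G(n)]-\log_m[\St_G(n):\St_G(n+1)],\\
S_G(z)&=\sum_{n\ge1}o_G(n)z^n.
\end{align*}

\begin{coro}\label{cor:dim}
Let $s\ge2$ and let $G\le\Gamma$ satisfy \eqref{eq:hyp}. Then
\[
S_{\bp_s(G)}(z)=S_G(z^s)\qquad\text{and}\qquad\dimH\bp_s(G)=1-S_G(m^{-s}).
\]
If $\dimH G<1$, then $\dimH G<\dimH\bp_s(G)$.
\end{coro}

This is \cite[Proposition 4.16 and Corollary 1.5]{PR}. The generating function, and the interpretation of the partial sums of $o_G$ as logarithms of indices, are due to Fari\~na-Asategui \cite{FA}. We show that the indices for $G$ and for $\bp_s(G)$ can be computed in one and the same quotient. This replaces the long calculation in \cite{PR}.

We then turn to the \emph{generalised Basilica groups} $\bp_s(\mathcal O_m^d)$. Here $\mathcal O_m^d=\LD a_0,\dots,a_{d-1}\RD\cong\Z^d$ is formed from $d$ interleaved $m$-adic odometers. To apply Theorem~\ref{thm:stab} one needs $K_{s-1}=1$. In \cite[Proposition 4.4]{PR} this comes from an analysis of minimal words. For abelian groups we prove it in a few lines, in Proposition~\ref{prop:split}, and so recover \cite[Theorem 1.7]{PR}.

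\begin{theorem}\label{thm:gendim}
For $d\ge1$ and $m,s\ge2$ we have
\[
\dimH\bp_s(\mathcal O_m^d)=\frac{m^s-m}{m^s-1}.
\]
\end{theorem}

A group of automorphisms of $T$ has the \emph{$p$-congruence subgroup property} ($p$-CSP) if each of its normal subgroups of $p$-power index contains a layer stabiliser; see \cite{GUA} and \cite[Definition 8.1]{PR}. Garrido and Uria-Albizuri \cite{GUA} gave a criterion for this property and verified it for the Basilica group. Di Domenico, Fern\'andez-Alcober, Noce and Thillaisundaram \cite{DFNT} treated $\bp_2(\mathcal O_p^1)$, and \cite[Theorem 1.10]{PR} treats $\bp_s(\mathcal O_p^d)$ for $s>2$. We prove the following.

\begin{theorem}\label{thm:csp}
Let $d\ge1$ and $m,s\ge2$, and put $B=\bp_s(\mathcal O_m^d)$. If $N\trianglelefteq B$ and the exponent of $B/N$ divides $m^k$, then $\St_B(dsk)\le N$. In particular, $\bp_s(\mathcal O_p^d)$ has the $p$-CSP for every prime $p$, every $d\ge1$ and every $s\ge2$.
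\end{theorem}

The proof in \cite[Sections 6--8]{PR} constructs an $L$-presentation, determines $B'/\gamma_3(B)$, examines $B''$, and establishes four relative congruence properties before invoking the criterion of \cite{GUA}. None of these steps is needed. The group $\St_B(dsk)$ is the normal closure of the $m^k$-th powers of the generators, and so it lies in $N$. This description is a case of \cite[Theorem 5.1]{PR}, but it seems not to have been noticed that it settles the congruence problem by itself. The same reasoning shows that congruence subgroup properties pass from $G$ to $\bp_s(G)$ under \eqref{eq:hyp}; see Corollary~\ref{cor:transfer}. The remaining results of \cite{PR}, such as those on spinal groups, growth, presentations and the lower central series, are not reproved here.

Section~\ref{sec:prelim} fixes notation and describes the action of the delayed copies. Theorem~\ref{thm:inherit} is proved in Section~\ref{sec:inherit}, and Theorem~\ref{thm:stab} and Corollary~\ref{cor:dim} in Section~\ref{sec:stab}. Sections~\ref{sec:gen} and~\ref{sec:csp} contain the proofs of Theorems~\ref{thm:gendim} and~\ref{thm:csp}.

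\section{Preliminaries and Definitions}\label{sec:prelim}

\noindent Fix $m\ge2$ and $X=\{0,\dots,m-1\}$. The vertices of $T$ are the finite words over $X$, the root is the empty word $\epsilon$, and the \emph{rays} are the infinite words. We write $\overline0$ for the ray $000\cdots$. Automorphisms act on the left. The \emph{section} $g|_u$ is defined by $g(uv)=g(u)\,g|_u(v)$, so that
\[
(gh)|_u=g|_{h(u)}\,h|_u .
\]
The \emph{label} $g|^u\in\Sym(X)$ is the action of $g|_u$ on $X$. We write $g=g|^\epsilon(g|_0,\dots,g|_{m-1})$.

The stabiliser in $G$ of a vertex $u$ is $\st_G(u)$, and the pointwise stabiliser of the layer $X^n$ is $\St_G(n)$. The subscript is omitted for $G=\Aut(T)$. For a group $H$, the symbol $H^m$ always means the direct power. Taking first layer sections gives an isomorphism $\psi\colon\St(1)\to\Aut(T)^m$. We write $\LD Y\RD^B$ for the normal closure of $Y$ in $B$.

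A group $G\le\Aut(T)$ is \emph{spherically transitive} if it is transitive on each layer, and \emph{self-similar} if it contains all sections of its elements. A self-similar, spherically transitive group is
\begin{itemize}
\item \emph{fractal} if $\st_G(u)|_u=G$ for all vertices $u$,
\item \emph{strongly fractal} if $\St_G(1)|_x=G$ for all $x\in X$,
\item \emph{very strongly fractal} if $\St_G(n+1)|_x=\St_G(n)$ for all $x\in X$ and $n\ge0$.
\end{itemize}
A self-similar group is \emph{contracting} if it has a finite subset, called a \emph{nucleus}, that contains all sufficiently deep sections of any given element. Thus self-similarity is included in these four notions; it is also assumed in \cite[Lemma 3.3 and Section 3.4]{PR}, where parts (3) and (4) of Theorem~\ref{thm:inherit} are proved.

A spherically transitive group is \emph{weakly branch} if, for every $n$, it has a non-trivial element whose non-trivial labels all lie in the subtree rooted at $0^n$. An automorphism is \emph{finite-state} if it has finitely many distinct sections. It is \emph{bounded} if the number of vertices of $X^n$ with non-trivial section is bounded independently of $n$.

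\begin{defn}[{\cite[Definitions 2.2 and 2.3]{PR}}]\label{def:bas}
For $s\ge1$ define maps $\beta_0,\dots,\beta_{s-1}$ from $\Aut(T)$ to itself by
\begin{align*}
\beta_0(g)&=g|^\epsilon\bigl(\beta_{s-1}(g|_0),\dots,\beta_{s-1}(g|_{m-1})\bigr),\\
\beta_i(g)&=\bigl(\beta_{i-1}(g),1,\dots,1\bigr)\qquad(1\le i<s).
\end{align*}
For $G\le\Aut(T)$ put $\bp_s(G)=\LD\beta_0(G),\dots,\beta_{s-1}(G)\RD$.
\end{defn}

Induction over the layers, for all $i$ at once, shows that the $\beta_i$ are homomorphisms. Since $\bp_1(G)=G$, we assume $s\ge2$ from now on. Subscripts of $\beta$ are read modulo $s$, the symbol $\equiv$ refers to congruence modulo $s$, and $B$ denotes $\bp_s(G)$.

Number the positions in a word starting from $0$. For $0\le i<s$, the \emph{$i$-th axis} $Z_i$ is the set of finite or infinite words that have the letter $0$ in every position $k\not\equiv i$. The only ray on two different axes is $\overline0$. For $u\in Z_i$, let $u^{(i)}$ be the word formed by the letters in the positions $k\equiv i$. If $u$ has length $n=sq+r$ with $0\le r<s$, then $u^{(i)}$ has length
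\[
n_i=\begin{cases}q+1&\text{if }i<r,\\ q&\text{if }i\ge r.\end{cases}
\]
The following facts correspond to \cite[Lemmas 2.4 and 3.8]{PR}.

\begin{lemma}\label{lem:axis}
Let $g,h\in\Aut(T)$ and $u\in X^n$.
\begin{enumerate}[\rm(i)]
\item The section $\beta_i(g)|_u$ equals $\beta_{i-n}(g|_{u^{(i)}})$ if $u\in Z_i$, and is trivial otherwise. The label $\beta_i(g)|^u$ equals $g|^{u^{(i)}}$ if $u\in Z_i$ and $n\equiv i$, and is trivial otherwise.
\item The automorphism $\beta_i(g)$ preserves $Z_i$, on which it acts by applying $g$ to the letters in the positions $k\equiv i$. It lies in $\St(n)$ if and only if $g\in\St(n_i)$. In particular, $\beta_i$ is injective.
\item If $i\ne j$ and both $\beta_i(g)$ and $\beta_j(h)$ fix $\overline0$, then they commute.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Definition~\ref{def:bas} by induction on $n$, and (ii) is read off from the labels.

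For (iii), consider a ray beginning with $0^kx$, where $x\ne0$ and $k\not\equiv i$. The automorphism $\beta_i(g)$ fixes $0^k$, has trivial label there, and has trivial section at $0^kx$. So it fixes the ray. Hence $\beta_i(g)$ moves only rays whose first non-zero letter is in a position $k\equiv i$. The same holds for $\beta_j(h)$ with $j$ in place of $i$, so the two automorphisms have disjoint supports on the set of rays.
\end{proof}

\section{Properties passing to Basilica groups}\label{sec:inherit}

\subsection{Transitivity, sections and branching}

\begin{proof}[Proof of Theorem~\ref{thm:inherit}, except for part \rm(4)]
(1) Let $n=sq+r$ with $0\le r<s$, and let $y\in X$. If $g\in G$ sends $0^{q+1}$ to $0^qy$, then $\beta_r(g)$ sends $0^{n+1}$ to $0^ny$. So $\st_B(0^n)$ is transitive on the children of $0^n$, and the claim follows by induction on $n$.

(2) By Lemma~\ref{lem:axis}(i), the sections of the generators of $B$ lie in $B$.

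(3) The groups $\beta_0(\st_G(0)),\beta_1(G),\dots,\beta_{s-1}(G)$ fix the vertex $0$. Their sections there are $\beta_{s-1}(G),\beta_0(G),\dots,\beta_{s-2}(G)$, so $\st_B(0)|_0=B$. By (1) and (2), conjugation gives $\st_B(x)|_x=B$ for all $x\in X$. Induction on the length of $u$ gives $\st_B(u)|_u=B$. In the strongly fractal case, use $\St_G(1)$ in place of $\st_G(0)$ to obtain $\St_B(1)|_x=B$.

(5) If $g\ne1$ has all its non-trivial labels in the subtree at $0^n$, then $\beta_0(g)\ne1$ has all its non-trivial labels in the subtree at $0^{sn}$. Now use (1).

(6) Every non-trivial section of $\beta_i(g)$ has the form $\beta_j(g|_v)$. Moreover, $\beta_i(g)$ has as many non-trivial sections on $X^n$ as $g$ has on $X^{n_i}$. So $\beta_i(g)$ is finite-state and bounded whenever $g$ is.
\end{proof}

\subsection{Contraction}

Let $G$ be self-similar. As in \cite{PR}, an element of $\beta_i(G)$ is called a \emph{syllable of type $i$}, and $\syl(b)$ is the least number of syllables with product $b$. Sections of syllables are syllables. Following sections along a ray, as we do next, is a familiar method for bounded automata; compare \cite[Section 3.9]{Nek}.

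\begin{lemma}\label{lem:ray}
Let $b\in B$. Every ray $\xi$ has a prefix $u$ with $\syl(b|_u)\le s+2$.
\end{lemma}

\begin{proof}
Choose the prefix $u$ for which $k=\syl(b|_u)$ is least. Write $b|_u=f_k\cdots f_1$ with $f_j$ a syllable of type $i_j$. Define rays $\eta_j$ by $\xi=u\eta_0$ and $\eta_j=f_j(\eta_{j-1})$.

For a prefix $v$ of $\eta_0$, the section $b|_{uv}$ is a product of $k$ syllables, namely the sections of the $f_j$ at the prefixes of $\eta_{j-1}$ of length $|v|$. If $\eta_{j-1}\notin Z_{i_j}$, then the $j$-th factor is trivial for long $v$, contrary to the choice of $u$. Hence $\eta_{j-1}$ lies on $Z_{i_j}$, and therefore so does $\eta_j$.

Neighbouring syllables have different types, by minimality. So each of $\eta_1,\dots,\eta_{k-1}$ lies on two axes and equals $\overline0$. Thus $f_2,\dots,f_{k-1}$ fix $\overline0$. By Lemma~\ref{lem:axis}(iii) they can be sorted by type and merged into at most $s$ syllables. Hence $k\le s+2$.
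\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inherit}\rm(4)]
Let $\mathcal N\ni1$ be a nucleus of $G$. Let $\mathcal M$ be the finite set of products of $s+2$ elements of $\bigcup_i\beta_i(\mathcal N)$. By Lemma~\ref{lem:axis}(i), all sufficiently deep sections of a product of at most $s+2$ syllables lie in $\mathcal M$.

Let $b\in B$. By Lemma~\ref{lem:ray}, every ray has a prefix $w$ such that all sections of $b$ at and below $w$ lie in $\mathcal M$. The space of rays is compact, so finitely many such prefixes account for all rays. Hence all sufficiently deep sections of $b$ lie in $\mathcal M$.
\end{proof}

\section{Splitting kernels, Layer Stabilisers and Hausdorff dimension}\label{sec:stab}

\noindent In this section $G$ is self-similar, and hence so is $B$. Following \cite[Definition 4.1]{PR}, put
\[
N_i=\LD\beta_j(G)\mid j\ne i\RD^B,\qquad K_i=\{g\in G\mid\beta_i(g)\in N_i\}.
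\]
Then $B=N_i\beta_i(G)$ and $B/N_i\cong G/K_i$. By self-similarity, $B\cap\psi^{-1}(H^m)$ is normal in $B$ whenever $H$ is. For $H=N_{s-1}$ this subgroup contains $\beta_1(G),\dots,\beta_{s-1}(G)$, so
\begin{equation}\label{eq:N0}
N_0\le\St_B(1)\qquad\text{and}\qquad\psi(N_0)\le N_{s-1}^m .
\end{equation}

The next proof multiplies together the first layer sections of an element. This device is used for $\bp_2(\mathcal O_p^1)$ in \cite[Theorem 3.3]{DFNT}, and it also occurs in the proof of \cite[Proposition 4.4]{PR}.

\begin{prop}\label{prop:split}
If $G$ is self-similar and abelian, then $K_i=1$ for all $i$.
\end{prop}

\begin{proof}
Let $1\le i<s$. Since $B/N_{i-1}$ is abelian, the map
\[
B\to B/N_{i-1},\qquad b\mapsto\prod_{x\in X}b|_x\,N_{i-1},
\]
is a homomorphism. It kills $\beta_j(G)$ for $j\ne i$, and hence it kills $N_i$. It sends $\beta_i(g)$ to $\beta_{i-1}(g)N_{i-1}$. Therefore $K_i\le K_{i-1}$, and so $K_{s-1}\le\dots\le K_0$.

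By \eqref{eq:N0}, every element of $K_0$ fixes the first layer and has its first layer sections in $K_{s-1}\le K_0$. By induction $K_0$ fixes every layer, so $K_0=1$.
\end{proof}

\subsection{Layer stabilisers}

The group $L$ in the following proof is the one implicit in \cite[Lemma 3.3(ii)]{PR}.

\begin{lemma}\label{lem:clear}
Let $G$ be strongly fractal, and let $V_0,\dots,V_{s-1}\trianglelefteq G$. Let $U\le\St_G(1)$ satisfy $U|_x=V_{s-1}$ for all $x\in X$. Put $W=\beta_{s-1}(V_{s-1})$ and
\begin{align*}
H&=\LD\beta_0(V_0),\beta_1(V_1),\dots,\beta_{s-1}(V_{s-1})\RD^B,\\
H^+&=\LD\beta_0(U),\beta_1(V_0),\dots,\beta_{s-1}(V_{s-2})\RD^B.
\end{align*}
Then $H^+\le\St_B(1)$ and $H^m=\psi(H^+)\,W^m$.
\end{lemma}

\begin{proof}
The normal generators of $H^+$ lie in the normal subgroup $B\cap\psi^{-1}(H^m)$, and $W\le H$. It remains to show that $H^m\subseteq\psi(H^+)W^m$.

Let $L=\LD\beta_0(\St_G(1)),\beta_1(G),\dots,\beta_{s-1}(G)\RD\le\St_B(1)$. Taking the section at $0$ maps $L$ onto $B$. Taking the section at any $y\ne0$ maps $L$ into $\beta_{s-1}(G)$, which normalises $W$. So the normal closure $M$ in $L$ of the displayed generators of $H^+$ satisfies
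\[
M\le H^+,\qquad M|_0=H,\qquad M|_y\le W\quad(y\ne0).
\]
For $x\in X$ choose $g\in G$ with $g(x)=0$, and put $M_x=\beta_0(g)^{-1}M\beta_0(g)$. The first layer sections of $\beta_0(g)$ lie in $\beta_{s-1}(G)$, so they normalise $H$ and $W$. Therefore
\[
M_x\le H^+,\qquad M_x|_x=H,\qquad M_x|_y\le W\quad(y\ne x).
\]

Now take a tuple in $H^m$. For $x=0,\dots,m-1$ in turn, multiply it on the left by an element of $\psi(M_x)$ that cancels its current $x$-th entry. The tuple stays in $H^m$, and an entry that has been cancelled is afterwards multiplied only by elements of $W$. The final tuple therefore lies in $W^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
The right-hand side is
\[
H_n=\LD\beta_i(\St_G(n_i))\mid0\le i<s\RD^B .
\]
We have $H_n\le\St_B(n)$ by Lemma~\ref{lem:axis}(ii), and $H_0=B$. Suppose that $H_n=\St_B(n)$, and let $b\in\St_B(n+1)$. Then $\psi(b)\in H_n^m$.

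Put $q=n_{s-1}=\lfloor n/s\rfloor$. Since $G$ is very strongly fractal, Lemma~\ref{lem:clear} applies with $V_i=\St_G(n_i)$ and $U=\St_G(q+1)$. Here $H=H_n$. Also $H^+=H_{n+1}$, because $(n+1)_0=q+1$ and $(n+1)_{i+1}=n_i$ for $i<s-1$. After multiplying $b$ by an element of $H_{n+1}$, we may thus assume that
\[
b=\bigl(\beta_{s-1}(t_0),\dots,\beta_{s-1}(t_{m-1})\bigr)\qquad\text{with all }t_x\in\St_G(q).
\]
In other words, $b=\beta_0(t)$ for the automorphism $t=(t_0,\dots,t_{m-1})\in\St(q+1)$. It suffices to show that $t\in G$, for then $b\in\beta_0(\St_G(q+1))\le H_{n+1}$.

As $B=N_0\beta_0(G)$, there is $g\in G$ with $\beta_0(tg^{-1})\in N_0$. The first layer sections of $tg^{-1}$ lie in $G$. So \eqref{eq:N0} shows that $tg^{-1}\in\St(1)$ and $\psi(tg^{-1})\in K_{s-1}^m$. By \eqref{eq:hyp} we get $tg^{-1}\in G$, and hence $t\in G$.
\end{proof}

\subsection{Hausdorff dimension}

For $G\le\Gamma$ put $\ell_n=\log_m[G:\St_G(n)]$. The Hausdorff dimension of the closure of $G$ in $\Gamma$ is given by
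\[
\dimH G=(m-1)\liminf_{n\to\infty}\ell_n/m^n,
\]
which we take as the definition, as in \cite{PR}. For self-similar $G$ and $n\ge0$ put
\[
r_n(G)=\log_m\bigl[G^m:\psi(\St_G(1))\,\St_G(n)^m\bigr].
\]
Up to a shift of the index, this is the sequence of \cite[Section 3]{FA}. The next lemma is contained in \cite{FA}, and we include its proof.

\begin{lemma}\label{lem:dim}
Let $G\le\Gamma$ be self-similar and spherically transitive. Then $o_G(n)=r_n(G)-r_{n-1}(G)\ge0$ for $n\ge1$, and $\dimH G=1-S_G(1/m)$.
\end{lemma}

\begin{proof}
The numbers $r_n=r_n(G)$ are non-decreasing, and $r_0=0$. Since $\ell_1=1$ and $\psi(\St_G(1))\cap\St_G(n)^m=\psi(\St_G(n+1))$, we have
\[
r_n=m\ell_n-\ell_{n+1}+1 .
\]
This gives the first claim. It also gives $\ell_k/m^k=\sum_{n<k}(1-r_n)m^{-n-1}$. Letting $k\to\infty$ and rearranging a series of non-negative terms, we obtain
\[
\dimH G=1-(m-1)\sum_{n\ge0}r_nm^{-n-1}=1-\sum_{n\ge1}o_G(n)m^{-n}.\qedhere
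\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
The group $B$ lies in $\Gamma$ by Lemma~\ref{lem:axis}(i), and it is self-similar and spherically transitive. Write $K=K_{s-1}$. Let $\phi\colon B\to G/K$ be the epimorphism with kernel $N_{s-1}$ that sends $\beta_{s-1}(g)$ to $gK$, and apply it to $B^m$ entry by entry.

Lemma~\ref{lem:clear}, with $V_0=\dots=V_{s-2}=G$ and $V_{s-1}=U=1$, gives $\psi(N_0)=N_{s-1}^m$. Moreover $\St_B(1)=N_0\beta_0(\St_G(1))$. Hence $\psi(\St_B(1))$ contains the kernel of $B^m\to(G/K)^m$, and its image is $\psi(\St_G(1))/K^m$. By Theorem~\ref{thm:stab}, we have $\phi(\St_B(n))=\St_G(q)K/K$ with $q=\lfloor n/s\rfloor$. Computing both indices in $(G/K)^m$, we find
\[
r_n(B)=r_{\lfloor n/s\rfloor}(G).
\]
By Lemma~\ref{lem:dim}, this means that $S_B(z)=S_G(z^s)$, and so $\dimH B=1-S_G(m^{-s})$. If $\dimH G<1$, then the non-negative coefficients of $S_G$ are not all zero, whence $S_G(m^{-s})<S_G(m^{-1})$.
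\end{proof}

\section{The groups \texorpdfstring{$\bp_s(\mathcal O_m^d)$}{Bas(O)}}\label{sec:gen}

\noindent Let $d\ge1$, and let $\sigma$ be the $m$-cycle defining $\Gamma$. The group $\mathcal O_m^d\le\Gamma$ is generated by
\[
a_0=\sigma(a_{d-1},1,\dots,1),\qquad a_i=(a_{i-1},\dots,a_{i-1})\quad(1\le i<d).
\]
The element $a_i$ applies the odometer $a=\sigma(a,1,\dots,1)$ to the letters whose position is congruent to $i$ modulo $d$, and leaves the other letters alone. So $\mathcal O_m^d$ is abelian, and it is clearly self-similar.

Extend the list of generators by $a_{n+d}=a_n^m$ for $n\ge0$. Since $a_0^m=(a_{d-1},\dots,a_{d-1})$, we have
\begin{equation}\label{eq:an}
a_{n+1}=(a_n,\dots,a_n)\qquad\text{for all }n\ge0.
\end{equation}

\begin{lemma}\label{lem:odometer}
Let $G=\mathcal O_m^d$. Then $\St_G(n)=\LD a_n,\dots,a_{n+d-1}\RD$, and this subgroup has index $m^n$. The group $G$ satisfies \eqref{eq:hyp}.
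\end{lemma}

\begin{proof}
Put $G_n=\LD a_n,\dots,a_{n+d-1}\RD=\LD a_k\mid k\ge n\RD$. By \eqref{eq:an}, the element $a_n$ fixes $X^n$ pointwise and has the label $\sigma$ at each of its vertices. So $G$ is spherically transitive, $G_n\le\St(n)$, and $a_n$ has order $m$ modulo $\St(n+1)$.

Now $G_n=\LD a_n\RD G_{n+1}$ and $a_n^m\in G_{n+1}$. Hence $G_n\cap\St(n+1)=G_{n+1}$, and this subgroup has index $m$ in $G_n$. The first claim follows by induction from $G_0=G$.

Finally, \eqref{eq:an} gives $G_{n+1}|_x=G_n$ for all $x\in X$, and $K_{s-1}=1$ by Proposition~\ref{prop:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gendim}]
Let $G=\mathcal O_m^d$. Lemma~\ref{lem:odometer} gives $o_G(n)=m-1$ for all $n\ge1$. By Corollary~\ref{cor:dim},
\[
\dimH\bp_s(G)=1-(m-1)\sum_{n\ge1}m^{-sn}=1-\frac{m-1}{m^s-1}=\frac{m^s-m}{m^s-1}.\qedhere
\]
\end{proof}

\section{Congruence properties of Basilica groups}\label{sec:csp}

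\begin{proof}[Proof of Theorem~\ref{thm:csp}]
Let $G=\mathcal O_m^d$. By Lemma~\ref{lem:odometer}, the group $\St_G(dk)$ is generated by $a_0^{m^k},\dots,a_{d-1}^{m^k}$. Theorem~\ref{thm:stab}, with $q=dk$ and $r=0$, gives
\[
\St_B(dsk)=\bigl\LD\beta_j(a_i)^{m^k}\bigm|0\le i<d,\ 0\le j<s\bigr\RD^B .
\]
If the exponent of $B/N$ divides $m^k$, then $N$ contains all these powers, and hence their normal closure. When $m=p$, this applies to every normal subgroup of index $p^k$.
\end{proof}

The argument is not special to odometers. Recall that a group of automorphisms of $T$ has the \emph{congruence subgroup property} if each of its normal subgroups of finite index contains a layer stabiliser.

\begin{coro}\label{cor:transfer}
Let $G$ satisfy \eqref{eq:hyp}. If $G$ has the congruence subgroup property, then so does $\bp_s(G)$. The same holds for the $p$-CSP.
\end{coro}

\begin{proof}
Let $N\trianglelefteq B$ have finite index, respectively $p$-power index. The kernel of each map $G\to B/N$, $g\mapsto\beta_i(g)N$, has index of the same kind in $G$. So there is $q$ with $\beta_i(\St_G(q))\le N$ for all $i$. By Theorem~\ref{thm:stab}, we have $\St_B(sq)\le N$.
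\end{proof}

Rajeev and Thillaisundaram \cite{RT} have recently proved the congruence subgroup property for the second Basilica group of the Grigorchuk--Erschler group by direct calculation. They note that the dimension formula of \cite{PR} does not apply there, and we make no claim about that group.

\begin{thebibliography}{DFNT22}

\bibitem[DFNT22]{DFNT}
E.~Di Domenico, G.~A. Fern\'andez-Alcober, M.~Noce and A.~Thillaisundaram,
\emph{$p$-Basilica groups}, Mediterr. J. Math. \textbf{19} (2022); arXiv:2105.12443.

\bibitem[FA23]{FA}
J.~Fari\~na-Asategui,
\emph{Restricted Hausdorff spectra of $q$-adic automorphisms}, arXiv:2308.16508.

\bibitem[GUA19]{GUA}
A.~Garrido and J.~Uria-Albizuri,
\emph{Pro-$\mathcal C$ congruence properties for groups of rooted tree automorphisms}, Arch. Math. (Basel) \textbf{112} (2019), 123--137; arXiv:1709.03899.

\bibitem[G\.Z02]{GZ02}
R.~I. Grigorchuk and A.~\.Zuk,
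\emph{On a torsion-free weakly branch group defined by a three state automaton}, Internat. J. Algebra Comput. \textbf{12} (2002), 223--246.

\bibitem[Nek05]{Nek}
V.~Nekrashevych,
\emph{Self-similar groups}, Mathematical Surveys and Monographs 117, Amer. Math. Soc., 2005.

\bibitem[PR23]{PR}
J.~M. Petschick and K.~Rajeev,
\emph{On the Basilica operation}, Groups Geom. Dyn. \textbf{17} (2023), 331--384. Statement numbers refer to the arXiv version.

\bibitem[RT26]{RT}
K.~Rajeev and A.~Thillaisundaram,
\emph{The Basilica group of the Grigorchuk--Erschler group}, arXiv:2607.29449.

\end{thebibliography}

\end{document}
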